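# Equiprojective polytopes: universality, enumeration and indecomposability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1968 Shephard asked for a method of constructing all equiprojective polyhedra. We prove a universality theorem for this class. Deciding whether a graph is the graph of an equiprojective 3-polytope is ∃ℝ-complete, all real algebraic numbers are needed for coordinates, and realization spaces can have the homotopy type of any basic open semialgebraic set defined over ℤ. We also show that the number of combinatorial types of $k$-equiprojective $d$-polytopes is $2^{\Theta(k^{d-1})}$ for every $d\ge3$; the known lower bounds had the form $2^{\Theta(k\log k)}$. Finally, we answer both questions of Buffière and Pournin on decomposability. In particular, indecomposable equiprojective polytopes exist and are dense among all convex bodies in $\mathbb R^3$.

## 1. Introduction

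A 3-polytope is *$k$-equiprojective* if its projection along every direction not parallel to a facet is a $k$-gon. Shephard [16, Problem IX] asked for a method of constructing all such polytopes; see also [5, Problem B10]. Cousaert [4] extended the definition to $d$-polytopes. She calls a plane *admissible* if orthogonal projection to it sends no 2-face into a line, and requires all projections to admissible planes to be $k$-gons. Let $N_d(k)$ be the number of combinatorial types of $k$-equiprojective $d$-polytopes.

### Previous results

Hasan and Lubiw [9] showed that a given 3-polytope is equiprojective if and only if its edge–facet incidences can be partitioned into "compensating" pairs. Buffière and Pournin [3] recast this in terms of normal fans, and Cousaert [4] extended it to all dimensions. These criteria test a given geometric polytope. They do not say which combinatorial types occur.

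Cutting and gluing constructions [8] give a linear lower bound on $N_3(k)$. The best previous bounds are

$$N_3(k)\ge k^{(3/2+o(1))k}\quad\text{[3]},\qquad N_d(k)\ge k^{(d^2-2d+o(1))k/2}\ \text{ for even }k\quad\text{[4]}.$$

I know of no previous upper bound.

Both bounds come from Minkowski sums. Buffière and Pournin therefore asked whether any equiprojective polytope is Minkowski indecomposable [3, Question 6.1]. They also asked whether there is an indecomposable one whose aggregated cones are all half-planes [3, Question 6.2]. The *aggregated cone* of an edge direction is the union of the normal cones of the edges with that direction.

### New results

**Theorem A (universality).**

1. It is ∃ℝ-complete to decide whether a 3-connected planar graph is the graph of an equiprojective 3-polytope.
2. For every real algebraic number $\alpha$ there is an equiprojective 3-polytope $P$ with the following property. The field generated by the vertex coordinates of any equiprojective polytope combinatorially equivalent to $P$ contains $\alpha$.
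3. Let $V$ be a nonempty set defined by finitely many strict polynomial inequalities with integer coefficients. There is a combinatorial type of 3-polytope whose space of labelled equiprojective realizations, modulo affine maps, is homotopy equivalent to $V$.

By Steinitz's theorem, the graphs of 3-polytopes are easy to recognize, every type has rational coordinates, and realization spaces are contractible. Without equiprojectivity, universality begins only in dimension four [14].

Shephard's problem is not a formal statement, but Theorem A rules out an answer of Steinitz's kind. Unless NP = ∃ℝ, the equiprojective types have no polynomial-size, efficiently checkable certificates, such as short sequences of combinatorial operations. Unconditionally, taking $\alpha=\sqrt[3]2$ shows that some types have no equiprojective realization constructible with ruler and compass.

**Theorem B (enumeration).** For every $d\ge3$ there are constants $c_d,C_d>0$ such that, for all sufficiently large $k$,

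$$2^{c_dk^{d-1}}\le N_d(k)\le 2^{C_dk^{d-1}}.$$

**Theorem C (indecomposability).**

1. There is an indecomposable 7-equiprojective 3-polytope, and 7 is the least possible value.
2. Every convex body in $\mathbb R^3$ is a Hausdorff limit of indecomposable equiprojective polytopes.
3. Every 3-polytope whose aggregated cones are all half-planes is decomposable.

So the answer to Question 6.1 of [3] is yes, and the answer to Question 6.2 is no. Sections 3, 4 and 5 prove the three theorems independently, using the tools of Section 2.

## 2. Walls and bends

Write $h_P$ for the support function of a polytope $P$, and $P^x$ for the face maximizing $x$. A *wall* of $P$ is the normal cone of an edge. Given a finite arrangement $\mathcal A$ of linear hyperplanes, a point of $H\in\mathcal A$ is *generic* if it lies on no other member of $\mathcal A$.

Let $h$ be continuous and linear on each chamber of $\mathcal A$. Its *bend* at a generic point $x$ of $H=u^\perp$, where $|u|=1$, is

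$$\frac{h(x+\varepsilon u)+h(x-\varepsilon u)-2h(x)}{\varepsilon}\qquad(\varepsilon>0\text{ small}).$$

Bends depend linearly on $h$. Restricting to generic lines shows that $h$ is convex if and only if all its bends are nonnegative. In that case $h=h_P$ for a polytope $P$, and the bend at $x$ is the length of $P^x$, which is a vertex or an edge. Thus a generic point lies in a wall exactly when the bend there is positive.

For $d=3$ the next lemma is [3, Theorems 1.3 and 4.2]. In general it is a normal-fan counterpart of the criterion in [4].

**Lemma 1.** Let $P\subset\mathbb R^d$ be a $d$-polytope, $d\ge3$, and let $\mathcal A$ contain all linear hyperplanes orthogonal to edges of $P$. For generic $x\in H\in\mathcal A$, let $\mu_H(x)\in\{0,1,2\}$ count how many of $x,-x$ lie in a wall. Then $P$ is equiprojective if and only if every $\mu_H$ is constant. In that case $k=\sum_H\mu_H$.

*Proof.* An admissible plane $W$ meets the span of each normal cone of codimension two only in $0$. So it crosses walls transversally and in their relative interiors. The edges of the projection to $W$ correspond to the rays of $W$ lying in walls, and their number is unchanged by a small perturbation of $W$.

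Call the intersection of two distinct members of $\mathcal A$ a *ridge*. It suffices to consider planes meeting every ridge only in $0$, since these are admissible and dense. If $x_H$ spans $W\cap H$, the projection to such a plane has

$$\sum_{H\in\mathcal A}\mu_H(x_H)\tag{1}$$

edges. This proves sufficiency and the formula for $k$.

Conversely, suppose (1) is constant. Each $\mu_H$ is constant on the regions into which the other hyperplanes cut $H$. We show that it does not change across a ridge $L$.

Take $y\in L$ lying only on those hyperplanes that contain $L$. These hyperplanes give lines in the plane $\mathbb R^d/L$. For a ray $\rho$ of such a line $H/L$, let $m(\rho)$ be the value of $\mu_H$ near $y$ on the side $\rho$.

Choose $z$ generic, so that $\operatorname{span}(y,z)$ meets every ridge other than $L$ only in $0$. Choose $w$ independent of $z$ modulo $L$, and compare (1) for the two planes $\operatorname{span}(y\pm\varepsilon w,z)$. Hyperplanes not containing $L$ contribute equally to both. The others contribute $m(\rho)$ for the rays $\rho$ on one side, or on the other side, of the image of $\mathbb Rz$. Hence

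$$\sum_{\rho\text{ left of }z}\bigl(m(\rho)-m(-\rho)\bigr)=0.$$

Rotating $z$ past a ray $\rho$ changes this sum by $\pm2(m(\rho)-m(-\rho))$. So $m(\rho)=m(-\rho)$, as required. ∎

In particular, equiprojectivity depends only on the normal fan and is affinely invariant.

For $d=3$, the walls trace the *normal graph* of $P$ on the unit sphere. This is an embedding of the dual graph. Its vertices are the outer facet normals, and its edges are great-circle arcs shorter than $\pi$.

Say that a great circle *stops* at $v$ if the normal graph covers it on exactly one side of $v$, locally. Then $v$ is a vertex. The degree of a vertex has the same parity as the number of circles stopping there. If $P$ is equiprojective, Lemma 1 gives two facts.

**(F1)** A circle stops at $v$ if and only if it stops at $-v$. In particular, the antipode of a vertex of odd degree is a vertex of odd degree.

**(F2)** If the normal graph contains an arc and its antipodal arc, it contains their whole great circle.

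## 3. Universality

We use three classical results of Mnëv [12] and Shor [17]; see also [2, Chapter 8] and [10].

**(M1)** It is ∃ℝ-complete to decide whether a simple pseudoline arrangement in the projective plane is stretchable.

**(M2)** For every real algebraic $\alpha$ there is a line arrangement such that, in every isomorphic line arrangement, $\alpha$ is the cross-ratio of four concurrent lines. (Von Staudt constructions encode the minimal polynomial of $\alpha$ and a rational interval isolating $\alpha$.)

**(M3)** Every set $V$ as in Theorem A is homotopy equivalent to the realization space of a uniform oriented matroid of rank three.

A realization of a combinatorial type need not respect any intended parallelism of edges. We force parallelism by controlling which facets have an odd number of sides.

### Domes

Place points $v_1,\dots,v_{2n}$, $n\ge3$, in cyclic order on the boundary of a disc. A *paired arrangement* $\mathcal B$ consists of two simple arcs $\gamma_i,\gamma_i'$ through the interior of the disc from $v_i$ to $v_{i+n}$, for each $i\le n$. The two arcs of a pair meet only at their ends. Arcs from different pairs meet exactly once, and cross there.

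View the disc as part of a sphere. Add a vertex $s$ in the complementary disc and join it to every $v_j$. These edges, the boundary cycle $v_1\dots v_{2n}$, and the arcs subdivided at their crossings form an embedded graph $\Gamma(\mathcal B)$, the *dome* of $\mathcal B$. Each $v_j$ has degree 5, and every other vertex has even degree.

A drawing of $\Gamma(\mathcal B)$ on the unit sphere is *straight* if:

- the boundary cycle is a great circle;
- all $\gamma_i,\gamma_i'$ are half great circles;
- the edges $sv_j$ are shortest arcs.

**Lemma 2.** The normal graphs of the equiprojective polytopes dual to $\Gamma(\mathcal B)$ are exactly the straight drawings of $\Gamma(\mathcal B)$. A polytope with a given straight drawing can be chosen to depend continuously on the drawing.

*Proof.* Suppose $\Gamma(\mathcal B)$ is drawn as the normal graph of an equiprojective polytope. By (F1), the antipodal map permutes the $v_j$. The edges $sv_j$ leave $s$ in distinct directions, in cyclic order, and edges to antipodal points leave in opposite directions. Therefore $v_{j+n}=-v_j$, and no circle stops at $s$.

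The edges $v_1v_2$ and $v_{n+1}v_{n+2}$ are now antipodal. By (F2), their great circle $E$ is contained in the graph. We have $s\notin E$, since otherwise the three edges $sv_1,sv_2,sv_{n+1}$ would all run along $E$.

No edge $sv_j$ can cross $E$. So all $v_j$ lie in the closed hemisphere bounded by $E$ that contains $s$. As they come in antipodal pairs, they all lie on $E$. Hence the boundary cycle lies in $E$, and so equals $E$.

The open hemisphere containing $s$ thus contains no other vertex, and no circle stops anywhere in it. By (F1), no circle stops in the opposite open hemisphere either. At each crossing of $\mathcal B$ the edges therefore come in geometrically opposite pairs. These are the pairs opposite in the cyclic order, which are the pairs belonging to one arc of $\mathcal B$. So every arc is a half great circle, and the drawing is straight.

Conversely, take a straight drawing, with disc $\{t\ge0\}$ for a unit linear form $t$. Let $f_1,\dots,f_{2n}$ be unit linear forms vanishing on its $2n$ arcs. Put $\rho(x)=x$ if $t(x)\ge0$. Otherwise let $\rho(x)$ be the projection of $x$ along $s$ to the plane $t=0$. Define

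$$h(x)=\Lambda|t(x)|+\sum_{j=1}^{2n}|f_j(\rho(x))|.$$

In $t>0$ the nonzero bends are positive and occur exactly on the planes $f_j=0$. In $t<0$ they are positive and occur exactly on the planes $\operatorname{span}(s,v_i)$. For large $\Lambda$, which can be chosen continuously in the drawing, all bends on $t=0$ are positive.

So $h$ is the support function of a 3-polytope with the given normal graph. Each plane containing a wall is covered by walls either entirely or in exactly a half-plane. By Lemma 1 the polytope is equiprojective. ∎

### Proof of Theorem A

**Part 1.** The facial cycles of the input graph can be computed in polynomial time. Introduce real variables for vertices and facet inequalities, and 0/1 variables for a pairing of the edge–facet incidences. Being a realization and satisfying the Hasan–Lubiw criterion are then expressed by a formula of polynomial size. So the problem is in ∃ℝ.

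For hardness, take a simple arrangement of $n+1\ge4$ pseudolines. Cut the projective plane along one of them to get a disc with arcs $\gamma_1,\dots,\gamma_n$. Add a twin $\gamma_i'$ running closely alongside each $\gamma_i$, with the same endpoints. This gives a paired arrangement $\mathcal B$.

If the original arrangement is stretchable, stretch it, send the chosen line to infinity, and draw each twin as a nearby parallel line. This gives a straight drawing of $\Gamma(\mathcal B)$. Conversely, deleting $s$ and the twins from a straight drawing gives a stretching. By Lemma 2, the arrangement is stretchable if and only if $\Gamma(\mathcal B)$ is dual to an equiprojective polytope.

If $\Gamma(\mathcal B)$ is simple and 3-connected, output its dual graph, whose embedding is unique by Whitney's theorem. Otherwise the arrangement is not stretchable, and we output $K_4$, which is a negative instance by (F1). This is a polynomial reduction from (M1).

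**Part 2.** Take the arrangement in (M2), choose a generic line at infinity, and add a parallel twin to each line. Lemma 2 gives an equiprojective polytope $P$ dual to the resulting dome.

Let $P'$ be an equiprojective polytope of the same type, with coordinates in a field $K$. By Lemma 2, its normal graph contains half circles forming an isomorphic line arrangement. Each of these lines has an edge vector of $P'$ as its coefficient vector. So their cross-ratios lie in $K$, and $\alpha\in K$.

**Part 3.** Let $M$ be given by (M3), with $n+1\ge4$ elements. Its realization space $\mathcal R$ is the space of arrangements of oriented great circles realizing $M$, with the first four circles fixed. Form $\mathcal B$ as in Part 1, using the first circle as boundary. Let $\mathcal D$ be the space of straight drawings of $\Gamma(\mathcal B)$ with those four oriented circles fixed. Let $\mathcal P$ be the space of polytopes whose normal graph lies in $\mathcal D$.

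By Lemma 2, every equiprojective realization has a linear image in $\mathcal P$, and the linear map is unique up to a positive scalar. So the space in the theorem is $\mathcal P$ modulo translations and positive dilations, which is homotopy equivalent to $\mathcal P$.

The map $\mathcal P\to\mathcal D$ has a continuous section by Lemma 2. Its fibres are convex under Minkowski combinations. Moving linearly to the section shows that it is a homotopy equivalence.

A point of $\mathcal D$ consists of a point of $\mathcal R$, the $n$ offsets of the twins in the chart $t=1$, and the position of $s$ in the chart $t=-1$. This makes $\mathcal D$ an open subset of $\mathcal R\times\mathbb R^n\times\mathbb R^2$. Its fibre over a point of $\mathcal R$ is nonempty. The fibre is also convex, because it is defined by signs of $3\times3$ determinants that are affine in the offsets. A partition of unity gives a continuous section, and the linear homotopy shows that $\mathcal D\to\mathcal R$ is a homotopy equivalence. ∎

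## 4. Enumeration

We prove Theorem B. Implied constants depend only on $d$.

### Upper bound

Let $P$ be $k$-equiprojective, and let $\mathcal A$ be the arrangement of hyperplanes orthogonal to its edges. By Lemma 1, $|\mathcal A|\le k$.

The face poset of $\mathcal A$ is determined by the signs of the $d\times d$ minors of its normal vectors. There are $2^{O(k\log k)}$ such sign patterns [1, 7]. Each hyperplane is cut into $O(k^{d-2})$ regions by the others, so $\mathcal A$ has $O(k^{d-1})$ cells of dimension $d-1$.

The face poset of $\mathcal A$, together with the set of those cells that lie in walls, determines the type of $P$. Indeed, the vertices of $P$ are obtained by merging chambers across the cells not in walls. For $x$ in any cell, the vertices of $P^x$ are then given by the chambers whose closures contain that cell. Hence

$$N_d(k)\le2^{O(k\log k)}\,2^{O(k^{d-1})}=2^{O(k^{d-1})}.$$

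This argument also shows that $P$ has $O(k^{d-1})$ edges.

### Lower bound: the construction

We move small pieces of wall to their antipodal positions, independently at many sites, using few hyperplanes in total.

Put $n=d-1\ge2$. Use coordinates $x=(y_1,\dots,y_n,t)$ and write $\sigma=y_1+\dots+y_n$. The set of *sites* is $U=\{3,6,\dots,3m\}^n$. For $v\in U$ define

$$c_v=1+\sum_i v_i,\qquad f_{v,0}=c_vt-\sigma,\qquad f_{v,i}=y_i-v_it\quad(1\le i\le n),$$

$$\varphi_v=\max\bigl(0,\min(f_{v,0},\dots,f_{v,n})\bigr).$$

The support of $\varphi_v$ is the cone $\Delta_v$ over the simplex $v+\operatorname{conv}(0,e_1,\dots,e_n)$ at height $t=1$. Let $D_v$ be the facet of $\Delta_v$ on which $f_{v,0}=0$. It lies in $H_{c_v}$, where $H_c=\{\sigma=ct\}$.

Let $\mathcal H$ consist of:

- the hyperplanes $t=0$ and $\sigma=0$;
- the hyperplanes $f_{v,i}=0$ for $i\ge1$, and $f_{v,i}=f_{v,j}$ for $0\le i<j\le n$, for all $v\in U$;
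- the *grid hyperplanes* $y_i=(3j-1)t$, for $1\le i\le n$ and $1\le j\le m+1$.

Apart from $t=0$, each of these sets one of the forms $\sigma$, $y_i$, $y_i-y_j$, $\sigma+y_i$ equal to $at$, for an integer $a=O(m)$. So $|\mathcal H|=O(m)$. No $H_c$ with $c>0$ belongs to $\mathcal H$, and the $c_v$ take $O(m)$ values.

For every large $k$ we can therefore choose $m=\Theta(k)$ and a set $C$ of positive integers containing all $c_v$, with

$$2|\mathcal H|+|C|=k.$$

Let $u_H$ be a unit normal of $H$. For $S\subseteq U$ put

$$g(x)=\sum_{c\in C}\max\bigl(0,\;c\min(t,0)-\sigma\bigr),$$

$$h_S(x)=\Lambda\sum_{H\in\mathcal H}|u_H\cdot x|+g(x)+\sum_{v\in S}\bigl(\varphi_v(x)-\varphi_v(-x)\bigr).$$

All nonzero bends of $h_S$ lie on members of $\mathcal H$ or on the $H_c$, $c\in C$. Take $\Lambda$ so large that all bends on members of $\mathcal H$ are positive, for every $S$.

On $H_c$, measure bends in units of the bend of $\max(0,ct-\sigma)$. Then $g$ has bend 1 where $t<0$ and bend 0 where $t>0$. A site $v\in S$ with $c_v=c$ raises the bend from 0 to 1 on $D_v$ and lowers it from 1 to 0 on $-D_v$. The cones $D_v$ meet only at the origin. So at generic antipodal points of $H_c$ the two bends are 0 and 1.

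Thus $h_S$ is the support function of a $d$-polytope $P_S$. By Lemma 1, $P_S$ is $k$-equiprojective.

### Lower bound: distinguishing the types

For a grid hyperplane $H$, let its *zone* be the set of edges of $P_S$ orthogonal to $H$.

**Claim.** The zone is determined by any one of its edges and the face lattice of $P_S$.

Let $F$ be a 2-face containing an edge of the zone. Its normal cone lies in $H$ and has dimension $d-2$. The $(d-2)$-dimensional subspace $\{\sigma=t=0\}$ is not contained in $H$. So $F=P_S^x$ for some $x\in H$ outside this subspace.

The cones $\pm\Delta_v$ meet $H$ only at the origin, so the last sum in $h_S$ vanishes near $x$. The function $g$ depends only on $(\sigma,t)$, so near $x$ it is a linear form plus a multiple of the absolute value of a linear form. The support function of $F$ is the directional derivative of $h_S$ at $x$. It is therefore a linear function plus an even function, and $F$ is centrally symmetric.

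It follows that the zone is closed under passing to the opposite edge of a 2-face. The walls in $H$ cover $H$, so they are connected through normal cones of dimension $d-2$. Hence these steps reach the whole zone, which proves the claim.

For each of the $n(m+1)$ grid hyperplanes, mark one edge of its zone, directed from the negative side of the hyperplane to the positive side. An edge joins vertices with normal cones on opposite sides of $H$ exactly when it belongs to the zone. So the marked face lattice determines on which side of each grid hyperplane each maximal normal cone lies. In particular, it determines the number of maximal normal cones in

$$B_v=\{x:(v_i-1)t\le y_i\le(v_i+2)t\ \text{ for all }i\}.$$

In the interior of $B_v$, the walls cover precisely the hyperplanes of $\mathcal H$, together with $D_v$ if $v\in S$. So this number equals the number of chambers of $\mathcal H$ in $B_v$ when $v\notin S$, and is larger when $v\in S$. Thus the marked face lattice determines $S$.

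Each type has $O(k^{d-1})$ edges, and hence $2^{O(k\log k)}$ markings. Therefore

$$N_d(k)\ge2^{m^{d-1}-O(k\log k)}=2^{\Omega(k^{d-1})}.\qquad∎$$

## 5. Indecomposability

In this section $d=3$. A real weighting $w$ of the edges of a normal graph is *balanced* if $\sum_e w(e)\tau_e=0$ at every vertex, where the $\tau_e$ are the unit tangents of the edges leaving that vertex. The edge lengths of $P$ form a positive balanced weighting $\ell$, because facets close up.

We use the standard description of summands (see [11, 13, 15]). Up to translation, the Minkowski summands of $P$ correspond to balanced weightings with $0\le w\le\ell$. Hence **$P$ is indecomposable if and only if every balanced weighting is a multiple of $\ell$.**

The ratio $w/\ell$ is the same on the three edges of a triangular facet, and on opposite edges of a parallelogram. In particular, simplicial polytopes are indecomposable.

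### Proof of Theorem C(3)

We count dimensions, in the spirit of [18]. The normal graph is a union of half circles on distinct great circles. Let $\pm v_1,\dots,\pm v_r$ be their endpoints, and let $m_i$ half circles end at $\pm v_i$. These $m_i$ half circles have the same tangent vectors at $v_i$ as at $-v_i$.

Suppose that for some $i$ these tangents positively span $v_i^\perp$. A positive dependence among them gives a balanced weighting supported on these $m_i$ half circles. Since $P$ is 3-dimensional, it has other edges, so it is decomposable.

Now suppose this happens for no $i$. Let $p(x)$ be the number of half circles containing $x$ in their interior. At every vertex, the tangents of all the edges positively span the tangent plane. Hence $p(\pm v_i)\ge1$, and $p(\pm v_i)\ge2$ if $m_i=1$. In all cases

$$m_i+p(v_i)+p(-v_i)\ge4.$$

Also $r\ge2$. Cut the half circles at all the points $\pm v_i$. This produces $\sum_i\bigl(m_i+p(v_i)+p(-v_i)\bigr)\ge4r$ pieces. Give each piece an unknown weight.

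Balance is automatic away from the $2r$ points $\pm v_i$. At each such point $x$, it requires a vector $F_x\in x^\perp$ to vanish. This gives $4r$ linear equations. The two ends of each piece make opposite contributions to $\sum_x x\times F_x$, so this sum vanishes identically. Since $r\ge2$, this gives three independent relations among the equations.

The space of balanced weightings therefore has dimension at least 3, and $P$ is decomposable. ∎

### Proof of Theorem C(1)

Let $e=(0,0,1)$, and let $a_1,a_2,a_3$ be horizontal unit vectors with sum zero. Put

$$P=\operatorname{conv}\{\pm2e,\ a_j\pm e,\ -a_j:\ j=1,2,3\}.$$

Expanding the maxima shows that

$$h_P(x)=\sum_{j=1}^3\max\bigl(|x_3|,\,a_j\cdot x\bigr)-|x_3|.$$

On each of the six planes $a_j\cdot x=\pm x_3$, the bend is positive on exactly a half-plane. On $x_3=0$ the bend is $2(\#\{j:a_j\cdot x<0\}-1)$, which is positive at exactly one of any two generic antipodal points. So $P$ is 7-equiprojective.

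Its facets are the six triangles $\operatorname{conv}(a_j+e,\,a_j-e,\,a_i+a_j)$ and the six parallelograms $\operatorname{conv}(\pm2e,\,a_i\pm e,\,a_j\pm e,\,a_i+a_j)$, where $i\ne j$ and the signs agree.

Let $w$ be balanced. The two triangles containing $[a_j-e,a_j+e]$ have a common ratio $w/\ell=\lambda_j$. For both $j\ne i$, the edge $[\pm2e,a_i\pm e]$ is opposite to $[a_j\pm e,a_i+a_j]$ in a parallelogram. So $\lambda_1=\lambda_2=\lambda_3$, and every edge has this ratio. Thus $P$ is indecomposable.

For minimality, consider any indecomposable equiprojective polytope. Its normal graph contains no whole great circle, since constant weight on that circle would be balanced. So every circle containing an edge has $\mu=1$, and stops at an odd number of antipodal pairs. By Part 3, some circle stops at three or more pairs. Balance requires at least two other circles through each pair, and different pairs give different circles. Hence $k\ge7$. ∎

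### Proof of Theorem C(2)

We approximate the body by a simplicial polytope, add small triangles, and subtract small segments. The subtractions tie all the pieces together.

**Step 1: a simplicial approximation.** Approximate the body by a 3-polytope. Realize the barycentric subdivision of its boundary by stellar subdivisions [6], placing the new vertices just beyond chosen relative interior points of the facets and then of the edges. Choose one of the edge points close to an endpoint. Finally, perturb the vertices generically.

Every 3-cycle of a barycentric subdivision bounds a triangle. We thus obtain a simplicial approximation $Q$ in which no two edges are parallel, and three edge vectors are dependent only if the edges bound a facet. One edge $e_0$ has a length $q$ that can be made arbitrarily small while the number of edges, $r-2$ say, stays fixed.

Let $A_e$ be the normal arc of an edge $e$ of $Q$, and let $C_e$ be its great circle.

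**Step 2: the triangles.** We choose triangles $T_i=\operatorname{conv}(0,b_i,a_i)$ for $1\le i\le r$. The normal half circle of the side $[0,b_i]$ is

$$S_i=\{x\in\mathbb S^2\cap b_i^\perp:\ a_i\cdot x\le0\}.$$

- To each edge $e$ of $Q$ assign one triangle, with $b_i$ parallel to $e$ and of length $q$. Require its half circle, also written $S_e$, to contain $A_e$ in its interior.
- For the remaining two triangles take $b_i=2b$, where $b$ is the vector assigned to $e_0$. Require the complement in $C_{e_0}$ of the union of their half circles to be a nonempty arc $B$ whose closure lies in the interior of $A_{e_0}$.

These are nonempty open conditions on the $a_i$, and they can be met with $|a_i|<q$. Choose the $a_i$ generically subject to them. For $i<r$, add the triangle

$$W_i=\operatorname{conv}(0,\ a_i-b_i,\ a_{i+1}).$$

Call the segments $[0,a_i-b_i]$ and $[0,a_{i+1}]$, for $i<r$, *junctions*. Up to translation, each junction $J$ is a side of one triangle $T$ and one triangle $W$.

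For each $J$, add a third triangle $X_J$ with side $J$. Choose its apex generically, of norm less than $q$, subject to one condition: the midpoints of the normal half circles of this side in the three triangles positively span $J^\perp$. This is possible because the first two triangles are not parallel. The three half circles then cut the great circle into six arcs, covered alternately once and twice.

Our choices ensure the following property.

**(G)** Among the added triangles and the facets of $Q$, sides are parallel only where prescribed. Three distinct side directions are coplanar only if they are the side directions of one triangle or facet.

To check this, first omit the $X_J$. The directions are then the edge vectors of $Q$ and the vectors $a_i$, $a_i-b_i$ and $a_i-b_i-a_{i+1}$. A set of at most three of these is dependent for generic $a_i$ only if it satisfies a linear relation identically in the $a_i$. Such relations come from the facets, the $T_i$ and the $W_i$. Every other way of cancelling the $a_i$ leaves a nontrivial combination of independent edge vectors of $Q$, or a nonzero multiple of $b_i$, $b_{i+1}$ or $b_i+b_{i+1}$. None of these vanishes. Adding the $X_J$ one at a time, with generic apices, preserves (G).

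Consider the great circles orthogonal to all these directions. By (G), the only points on three or more of them are the two unit normals of each triangle or facet. Each of these *triple points* lies on exactly three circles and belongs to only one triangle or facet.

**Step 3: the polytope.** Put

$$h=h_Q+\sum_i h_{T_i}+\sum_i h_{W_i}+\sum_J\bigl(h_{X_J}-h_J\bigr)-h_{[0,2b]}.$$

Call a side *private* if its direction is shared with no other triangle or facet. There are four kinds of circle.

1. On the circle of a private side, the bend is a positive constant on a half circle and zero elsewhere.
2. On the circle of a junction $J$, the bend is alternately $|J|$ and $0$ on six arcs. Antipodal arcs are three steps apart.
3. On $C_e$ with $e\ne e_0$, the bend is $|e|\mathbf 1_{A_e}+q\mathbf 1_{S_e}$. It is positive exactly on $S_e$.
4. On $C_{e_0}$, the bend is $q\mathbf 1_{A_{e_0}}+q\mathbf 1_{S_{e_0}}+2q(\mathbf 1_{-B}-\mathbf 1_B)$. It is positive on $(S_{e_0}\setminus B)\cup(-B)$ and zero elsewhere.

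In every case the bend is nonnegative, and it is positive at exactly one of any two generic antipodal points. So $h=h_P$ for an equiprojective 3-polytope $P$. On the unit sphere $|h-h_Q|=O(rq)$, which is as small as we wish.

**Step 4: $P$ is indecomposable.** Let $w$ be a balanced weighting. Regard $w$ and $\ell$ as step functions on the circles, extended by zero.

Where only two circles meet, balance forbids any jump of $w$. At a triple point, balance determines the three jumps up to a common factor. At each normal $z$ of an added triangle the jumps of $\ell$ are nonzero. So the jumps of $w$ there are $\lambda(z)$ times those of $\ell$, for some number $\lambda(z)$.

On each covered arc of kind 1 or 2, both $w$ and $\ell$ are constant, and both vanish just beyond its ends. So $\lambda$ has the same value at the two ends. Each $W_i$ and each $X_J$ has a private side, which gives $\lambda(z)=\lambda(-z)$ for their normals.

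On a junction circle, label the six triple points $z_1,z_2,z_3,-z_1,-z_2,-z_3$ in cyclic order, so that $\pm z_1$ belong to the triangle $T$ and the arc $z_1z_2$ is covered. The other covered arcs join $z_3$ to $-z_1$ and $-z_2$ to $-z_3$. Hence

$$\lambda(z_1)=\lambda(z_2)=\lambda(-z_2)=\lambda(-z_3)=\lambda(z_3)=\lambda(-z_1).$$

The junctions connect all the added triangles, so $\lambda$ is a single constant.

Now $w'=w-\lambda\ell$ can jump only at facet normals of $Q$ and their antipodes. On circles of kinds 1 and 2 it is constant and vanishes somewhere, so it is zero.

On $C_e$, it can jump only at the ends of $A_e$ and of $-A_e$. Near the ends of $-A_e$ the circle is not covered, so $w'$ vanishes there. Thus $w'$ is zero outside $A_e$ and constant on $A_e$.

So $w'$ is a balanced weighting of the normal graph of $Q$. Since $Q$ is simplicial, $w'$ is a multiple of the edge lengths of $Q$. But $w'$ vanishes on $B\subset A_{e_0}$, so $w'=0$. Hence $w=\lambda\ell$, and $P$ is indecomposable. ∎
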